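# A short proof of persistence of analyticity for the cubic Szegő equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gérard, Guo and Titi proved that analytic solutions of the cubic Szegő equation stay analytic, with a radius that shrinks at most exponentially. We give a short, self-contained proof of their theorem, including its constants. A block matrix product and the Cauchy–Schwarz inequality bound the Wiener norm. Convexity of the exponential then propagates analyticity. Beyond elementary analysis, we use only the existence and uniqueness theorem for ordinary differential equations in a Banach space.

## 1. The result

The cubic Szegő equation on $\mathbb T=\mathbb R/2\pi\mathbb Z$ is
$$
i\partial_t u=\Pi(|u|^2u),\qquad u(0)=f, \tag{1}
$$
where $\Pi$ is the projection onto nonnegative frequencies. For $r\ge0$, let $A_r$ be the Banach space of functions $v=\sum_{n\ge0}v_ne^{inx}$ such that
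$$
\|v\|_r=\sum_{n\ge0}e^{rn}|v_n|<\infty .
$$
We set $v_n=0$ for $n<0$. Thus $\|\cdot\|_0$ is the Wiener norm, and functions in $A_r$ have radius of analyticity at least $r$. In the notation of [3], $A_r=L^2_+\cap G_r(W)$.

### Previous results

Gérard and Grellier [2] proved that (1) has a unique solution in $C(\mathbb R;H^s_+)$ when $f\in H^s_+$ and $s\ge\frac12$. They also found a Lax pair built from Hankel operators. Together with Peller's characterization of trace class Hankel operators [6], it bounds the Wiener norm uniformly in time when $s>1$. On this basis the following was proved.

**Theorem (Gérard–Guo–Titi [3, Theorem 1.2]).** *Let $\sigma>0$ and $f\in A_\sigma$. Let $C_1$ be a constant with $\|u(t)\|_0+1\le C_1$ for all $t$, and put*
$$
C_0=\max\Big\{\|f\|_\sigma,\ \tfrac{1+\sqrt5}{2}\,e\,C_1\Big\},\qquad \lambda=4C_0C_1 .
$$
*Then $\|u(t)\|_{\sigma e^{-\lambda|t|}}\le C_0$ for all $t\in\mathbb R$.*

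To my knowledge this is the best known result for general analytic data, and the proof in [3] is the only one in the literature.

### What is proved here

**Theorem 1.** *Let $\sigma>0$ and $f\in A_\sigma$.*

**(a)** *Equation (1) has a unique solution $u\in C^1(\mathbb R;A_0)$, and*
$$
M:=\sup_{t\in\mathbb R}\|u(t)\|_0\le 2\sum_{a\ge0}R_a<\infty,
\qquad\text{where } R_a=\Big(\sum_{n\ge a}|f_n|^2\Big)^{1/2}.
$$

**(b)** *Suppose that $C\ge\|f\|_\sigma$ and $\lambda>0$ satisfy*
$$
\lambda(C-M)>MC^2. \tag{2}
$$
*Then $\|u(t)\|_{\sigma e^{-\lambda|t|}}\le C$ for all $t\in\mathbb R$.*

Theorem 1 contains the theorem of [3]. Indeed, the solution of [2] is continuous in $H^1_+\subset A_0$. By the equation it is $C^1$ in $A_0$, so it is the solution in (a). Part (a) shows that $C_1$ exists. Finally, $C_1>M$ and $C_0\ge2C_1$, so
$$
4C_0C_1(C_0-M)\ge 2C_1C_0^2>MC_0^2 .
$$
This is (2) for $C=C_0$ and $\lambda=4C_0C_1$.

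The contribution of this note is the proof, which is compared with that of [3] in Section 4. The smaller constants allowed by (2) are a by-product. The bound in (a) is known from [2, 3], but we prove it from scratch. No result of those papers is used in Section 2.

## 2. Proof of Theorem 1

### The equation as an ODE

In Fourier coefficients, (1) reads
$$
i\dot u_n=\sum_{a-b+c=n}u_a\overline{u_b}\,u_c\qquad(n\ge0). \tag{3}
$$
Every nonzero term has $b\ge0$, hence $e^{rn}\le e^{ra}e^{rc}$. It follows that
$$
\|\Pi(g\bar vw)\|_r\le\|g\|_r\,\|v\|_0\,\|w\|_r\qquad(g,v,w\in A_r). \tag{4}
$$
In particular, the nonlinearity in (1) is Lipschitz on bounded subsets of each $A_r$. By the Picard–Lindelöf theorem, every datum in $A_r$ gives a unique local $C^1$ solution in $A_r$, which continues as long as its norm stays bounded. Let $u$ be the maximal solution in $A_0$ with $u(0)=f$.

### Proof of (a)

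Consider the matrix $L=(u_{j+k})_{j,k\in\mathbb Z}$ acting on $\ell^2(\mathbb Z)$. It is a sum of permutation matrices with coefficients $u_n$, so $\|L\|\le\|u\|_0$. Hence $L$ is a $C^1$ function of $t$ in operator norm.

Split the indices into nonnegative and negative ones. Since $u_n=0$ for $n<0$,
$$
L=\begin{pmatrix}\Gamma&B\\ D&0\end{pmatrix},\qquad \Gamma=(u_{j+k})_{j,k\ge0}.
$$
For $j,k\ge0$, equation (3) says that
$$
i\dot u_{j+k}=\sum_{p,q\in\mathbb Z}u_{j+p}\,\overline{u_{p+q}}\,u_{q+k}=(LL^*L)_{jk}.
$$
Multiplying out the blocks gives
$$
i\dot\Gamma=P\Gamma+\Gamma Q,\qquad P=\Gamma\Gamma^*+BB^*,\quad Q=D^*D. \tag{5}
$$
The operators $P$ and $Q$ are bounded, self-adjoint and norm continuous in $t$.

Let $U$ and $V$ solve the linear equations $i\dot U=PU$ and $i\dot V=VQ$, with $U(0)=V(0)=I$. The derivatives of $U^*U$ and $VV^*$ vanish, so $U^*U=VV^*=I$. Regarding (5) as a linear equation with given coefficients $P$ and $Q$, we get by uniqueness
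$$
\Gamma(t)=U(t)X(t),\qquad\text{where } X(t)=\Gamma(0)V(t).
$$
Each column of $U$ has $\ell^2$ norm $1$. Row $a$ of $X$ has $\ell^2$ norm $R_a$, because $XX^*=\Gamma(0)\Gamma(0)^*$. For $\varepsilon\in\{0,1\}$, the Cauchy–Schwarz inequality in $j$ therefore gives
$$
\sum_{j\ge0}|u_{2j+\varepsilon}|
=\sum_{j\ge0}|\Gamma_{j,j+\varepsilon}|
\le\sum_{a\ge0}\sum_{j\ge0}|U_{ja}|\,|X_{a,j+\varepsilon}|
\le\sum_{a\ge0}R_a .
$$
Adding the two cases yields $\|u(t)\|_0\le2\sum_aR_a$. This sum is finite, since $R_a\le\sum_{n\ge a}|f_n|\le e^{-\sigma a}\|f\|_\sigma$. So $u$ is bounded in $A_0$, and is therefore global. ∎

### Proof of (b)

The substitution $u_n(t)\mapsto\overline{u_n(-t)}$ preserves (3) and all the norms, so it suffices to consider $t\ge0$.

For $0\le\theta\le1$, convexity gives $e^{\theta rn}\le\theta e^{rn}+(1-\theta)$. Hence
$$
\|u(t)\|_{\theta r}\le\theta\,\|u(t)\|_r+(1-\theta)M. \tag{6}
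$$

Put $\tau(t)=\sigma e^{-\lambda t}$ and
$$
E=\{t\ge0:\ \|u(t)\|_{\tau(t)}\le C\}.
$$
Then $0\in E$, and $E$ is closed by Fatou's lemma. It is enough to show that $t\in E$ implies $t+h\in E$ for all small $h>0$. Indeed, if some $T>0$ were not in $E$, this property would fail at $t=\max(E\cap[0,T])$.

Fix $t\in E$ and let $r=\tau(t)$. Solve (1) locally in $A_r$, starting from $u(t)$ at time $t$. By uniqueness in $A_0$, this solution is $u$. Thus $u$ is differentiable at $t$ with values in $A_r$, and $\|\dot u(t)\|_r\le MC^2$ by (4). As $h\downarrow0$,
$$
\|u(t+h)\|_r\le C+hMC^2+o(h).
$$
Now apply (6) at time $t+h$, with $\theta=e^{-\lambda h}=1-\lambda h+o(h)$:
$$
\begin{aligned}
\|u(t+h)\|_{\tau(t+h)}
&\le(1-\lambda h)(C+hMC^2)+\lambda hM+o(h)\\
&=C-h\big[\lambda(C-M)-MC^2\big]+o(h).
\end{aligned}
$$
By (2), this is less than $C$ for all small $h>0$. ∎

## 3. Two complements

The argument also gives the asymptotic estimate and the Gevrey extension stated in [3].

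**A rate independent of the analytic norm.** Let $f\ne0$ and $\sigma'=\sigma\min\{1,M/\|f\|_\sigma\}$. By (6) at $t=0$, we have $\|f\|_{\sigma'}\le2M$. Apply (b) with $\sigma'$ in place of $\sigma$, with $C=2M$, and with any $\lambda>4M^2$. Letting $\lambda\downarrow4M^2$ gives, by monotone convergence,
$$
\|u(t)\|_{\sigma' e^{-4M^2|t|}}\le2M\qquad(t\in\mathbb R).
$$
So the radius of analyticity is at least $\sigma'e^{-4M^2|t|}$. The asymptotic rate obtained in [3] is $2(1+\sqrt5)eC_1^2$, which exceeds $17(M+1)^2$.

Moreover, for $s>1$, part (a) and the Cauchy–Schwarz inequality give
$$
M^2\le4\sum_{a\ge0}(1+a)^{1-2s}\sum_{a\ge0}(1+a)^{2s-1}R_a^2
\le4\zeta(2s-1)\sum_{n\ge0}(1+n)^{2s}|f_n|^2 .
$$
The rate $4M^2$ is therefore at most $K_s\|f\|_{H^s}^2$, with $K_s$ depending only on $s$.

**Gevrey classes.** Let $0<\gamma\le1$ and replace $e^{rn}$ by $e^{rn^\gamma}$ in the definition of $\|\cdot\|_r$. Inequality (4) still holds, since $n\le a+c$ implies $n^\gamma\le a^\gamma+c^\gamma$. Inequality (6) is unchanged, and $R_a\le e^{-\sigma a^\gamma}\|f\|_\sigma$ is still summable. So Theorem 1 holds for these norms, with the same proof.

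## 4. Comparison with the earlier proof, and credit

**The Wiener bound.** The proof in [3] takes the global Sobolev theory and the Lax pair from [2]. It then bounds the trace norm of an antilinear Hankel operator from both sides, either by Peller's theorem or by a spectral argument given in an appendix.

Identity (5) is a matrix form of the Lax identity of Gérard and Grellier [2, Theorem 3.1]. The idea of reading the Wiener norm off two diagonals comes from the appendix of [3]. Here the identity follows from one block multiplication, and the diagonals are estimated directly. This needs no trace class, spectral theorem or Besov space, and it gives global existence at the same time.

**Propagation of analyticity.** This is the main part of [3], and it has four stages:

1. Galerkin approximations are shown to converge, using conservation laws, uniform higher Sobolev bounds and compactness.
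2. Their analytic norm is differentiated along a moving radius, which produces the stronger norm $\sum_n ne^{\tau n}|u_n|$. The nonlinearity is estimated against this norm using $e^x\le e+x^{1/2}e^x$.
3. The radius for each approximation is defined by an auxiliary nonlinear ODE coupled to that approximation.
4. A frequency splitting with two cases gives a Riccati inequality, after which one passes to the limit.

All four stages are replaced by (6) and a continuous induction on the solution itself. The flow is estimated at a fixed radius, where it is an ordinary differential equation, and the radius is decreased afterwards. At level $C$, the flow raises the norm at rate at most $MC^2$, while decreasing the radius lowers it at rate at least $\lambda(C-M)$. The stronger norm never appears, so no approximation is needed to justify the computation.

Exponential weights with a time-dependent radius go back to Foias and Temam [1] and Levermore and Oliver [4]. The norms $\|\cdot\|_r$ are those used by Oliver and Titi [5]. Iterating a local theory in analytic spaces is also a familiar strategy; see for example Selberg and Tesfahun [7], who combine it with an almost conservation law. Inequality (6) is an elementary relative of Hadamard's three circles theorem.

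## References

[1] C. Foias and R. Temam, *Gevrey class regularity for the solutions of the Navier–Stokes equations*, J. Funct. Anal. 87 (1989), 359–369.

[2] P. Gérard and S. Grellier, *The cubic Szegő equation*, Ann. Sci. Éc. Norm. Supér. (4) 43 (2010), 761–810. arXiv:0906.4540.

[3] P. Gérard, Y. Guo and E. S. Titi, *On the radius of analyticity of solutions to the cubic Szegő equation*, Ann. Inst. H. Poincaré Anal. Non Linéaire 32 (2015), 97–108. arXiv:1303.6148.

[4] C. D. Levermore and M. Oliver, *Analyticity of solutions for a generalized Euler equation*, J. Differential Equations 133 (1997), 321–339.

[5] M. Oliver and E. S. Titi, *On the domain of analyticity for solutions of second order analytic nonlinear differential equations*, J. Differential Equations 174 (2001), 55–74.

[6] V. V. Peller, *Hankel Operators and Their Applications*, Springer, New York, 2003.

[7] S. Selberg and A. Tesfahun, *On the radius of spatial analyticity for the 1d Dirac–Klein–Gordon equations*, J. Differential Equations 259 (2015), 4732–4744. arXiv:1412.4525.

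Theorem numbers for [2] and [3] refer to the arXiv versions.
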